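\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}
\newcommand{\Hm}{\mbox{\rm(H$_m$)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Hunt's Hypothesis (H) for Sums of L\'evy Processes and the Range of the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad We prove that Hunt's hypothesis (H) is preserved by adding an independent L\'evy process that satisfies the Kanda--Forst condition, provided the sum has resolvent densities. This removes the energy hypothesis from a theorem of Hu and Sun. For joint processes we show that the Kanda--Forst condition is also necessary. We then give a two-sided test. Let $\psi$ be the exponent of a L\'evy process with resolvent densities, and let $\theta_k$ be the infimum of $\Rp\psi/|\psi|$ over $\{4^k\le|\psi|<4^{k+1}\}$. Then (H) holds if $\sum\theta_k=\infty$ and fails if $\sum\sqrt{\theta_k}<\infty$, and both powers are optimal. We also find the exact integral test behind the one-dimensional criterion of Hu and Sun, the critical exponent $2n/(n+1)$ in $\R^n$, and a real L\'evy process of unbounded variation that fails (H).

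\tableofcontents

\section{Introduction}

A Markov process satisfies Hunt's hypothesis (H) if all of its semipolar sets are polar. For processes in duality, (H) is equivalent to the bounded maximum principle and to several other principles of potential theory (see \cite[Theorem 1.1]{HS21}).

Getoor expected (H) to hold for all L\'evy processes except very asymmetric ones, such as uniform motion. Sun has recently shown that the exceptions include driftless subordinators with smooth densities \cite{Su26a}, and that the sum of two independent subordinators satisfying (H) may fail (H) \cite{Su26b}. We therefore ask which summands preserve (H), and how the exceptions can be recognized from the exponent.

Let $X$ be a L\'evy process on $\R^n$ with exponent $\psi$, so that $E^0e^{i\langle z,X_t\rangle}=e^{-t\psi(z)}$, and with L\'evy measure $\mu$. We write $m$ for Lebesgue measure, $P^m=\int P^xdx$, and $T_D=\inf\{t>0:X_t\in D\}$. A nearly Borel set $D$ is \emph{essentially polar} if $P^m(T_D<\infty)=0$. As in \cite{HS21}, we consider the property
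\begin{center}
\Hm: every semipolar set is contained in an essentially polar set.
\end{center}
Clearly (H) implies \Hm. The two are equivalent when $X$ has resolvent densities (see \cite[Section 2.2]{HS21}). Working with \Hm\ lets us drop all assumptions on densities. Put $A=1+\Rp\psi$, $B=|1+\psi|$ and, for $k\ge1$,
\[
\Sigma_k=\{z:4^k\le|\psi(z)|<4^{k+1}\},\qquad
\theta_k=\inf_{z\in\Sigma_k}\frac{\Rp\psi(z)}{|\psi(z)|},
\]
with $\theta_k=1$ if $\Sigma_k$ is empty. The following conditions will be compared.

\smallskip
(KF): $|\Ip\psi|\le cA$ for some $c$ (Kanda \cite{Ka76}, Forst \cite{F75}).

(R): $|\Ip\psi|\le Af(A)$ for a positive increasing $f$ with $\int^\infty(\lambda f(\lambda))^{-1}d\lambda=\infty$ (Rao \cite{R88}).

$(C^{B/A})$: $B\le cA\log(2+B)\log\log(2+B)$ for some $c$ (see \cite{HS16,HS18}).

(Sum): $\psi=\psi_1+\psi_2$ is a sum of two exponents, $\psi_1$ satisfies \Hm, and $|\Ip\psi_2|\le cA$ for some $c$.

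(L): $\Rp\psi(z)\ge c|z|^\alpha$ for large $|z|$, where $c>0$ and $\alpha>2n/(n+1)$.

$(\Theta_p)$: $\sum_k\theta_k^p=\infty$.

\smallskip
\noindent The first three are known to imply (H) when resolvent densities exist. The diagram shows how our results relate to them.
\[
\begin{array}{ccccccccc}
&&&&(C^{B/A})&&({\rm Sum})&&\\
&&&&\Downarrow&&\Downarrow&&\\
({\rm KF})&\Rightarrow&({\rm R})&\Rightarrow&(\Theta_1)&\Rightarrow&\Hm&\Rightarrow&(\Theta_{1/2})\\
&&&&\Uparrow&&&&\\
&&&&({\rm L})&&&&
\end{array}
\]
Further sufficient conditions are surveyed in \cite{HS21}. We know of no earlier general necessary condition of the type $(\Theta_{1/2})$. Sun's counterexamples rest on measures built for particular processes.

Section 2 collects what we need about energy. Section 3 treats sums. Its main result, Theorem \ref{sum}, is Hu and Sun's theorem \cite[Theorem 4.1]{HS18} without its energy hypothesis, and Theorem \ref{KF} shows that the remaining hypothesis cannot be weakened. Section 4 proves the two-sided test and its optimality. Section 5 determines which lower bounds on $\Rp\psi$ force (H), extending \cite[Theorem 2.3]{HS18}, and answers \cite[Question 6]{HS21} in the negative.

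Two things are left open. When $\sum\theta_k<\infty=\sum\sqrt{\theta_k}$, we show that (H) may hold or fail, but we have no general criterion. For $n\ge2$ we do not decide the endpoint $\alpha=2n/(n+1)$ in (L).

\section{(H) and energy: no assumption on resolvent densities}

When densities exist, the statements of this section are essentially known. Lemma \ref{cap} is the energy--capacity inequality (cf.\ \cite{R87}). Proposition \ref{crit} comes from Kanda \cite[Theorem 1]{Ka78}, Rao \cite{R88} and Hu, Sun and Zhang \cite[Theorem 5.1]{HSZ15}. Lemma \ref{taub} is a Tauberian form of \cite[Proposition 2.2]{HS16}. We give proofs because we need the general case.

Measures on the state space are finite, compactly supported, and positive unless called signed. For a signed measure $\nu$ and $\lambda\ge1$, put
\[
M_\nu(dz)=(2\pi)^{-n}|\hat\nu(z)|^2dz,\qquad
\En_\lambda(\nu)=\int\Rp\frac1{\lambda+\psi}\,dM_\nu .
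\]
Then $\En_\lambda\le\lambda\En_1$. We write $\En_\lambda(\nu,\sigma)$ for the associated bilinear form, and say that $\nu$ has \emph{finite energy} if $\En_1(\nu)<\infty$. Let $\rho_\eps$ be a smooth even mollifier supported in the ball of radius $\eps$, and let $\nu_\eps=\nu*\rho_\eps$. With $U^\lambda$ the resolvent, we have
\[
\En_\lambda(\nu)\ge\En_\lambda(\nu_\eps)=\int\nu_\eps\,U^\lambda\nu_\eps\,dx\longrightarrow\En_\lambda(\nu)\quad(\eps\to0).
\]
Hence $|\sigma|\le\nu$ implies $\En_\lambda(\sigma)\le\En_\lambda(\nu)$. Also, for $\nu\ge0$, $\En_\lambda(\nu)$ decreases to a limit $\En_\infty(\nu)$ as $\lambda\to\infty$.

For compact $K$, let $K^\eps$ be its closed $\eps$-neighborhood and let $C_\lambda(K)=\lambda E^me^{-\lambda T_K}$ be its capacity, which is finite \cite[Chapter II]{B96}. By quasi-left-continuity, the entrance times of $K^\eps$ increase a.s.\ to the entrance time of $K$ as $\eps\downarrow0$.

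\begin{lem}\label{cap}
Let $I$ be the infimum of $\En_\lambda(\nu)$ over probability measures $\nu$ on $K$. Then $(2e^2C_\lambda(K))^{-1}\le I\le C_\lambda(K)^{-1}$.
\end{lem}
\pf Let $h=1/\lambda$ and $W=\int_\delta^h\nu_\eps(X_t)dt$. Then $E^mW=h-\delta$ and $E^mW^2\le2eh\En_\lambda(\nu)$. Apply the Cauchy--Schwarz inequality, and let $\eps\to0$ and then $\delta\to0$. This gives $P^m(T_K\le h)\ge h/(2e\En_\lambda(\nu))$, and hence the first inequality.

The measure $\pi=\lambda E^m[e^{-\lambda T_K};X_{T_K}\in\cdot\,]$ lives on $K$ and has mass $C_\lambda(K)$. By the strong Markov property, $\pi U^\lambda\le m$. So $\En_\lambda(\pi_\eps)=\pi U^\lambda(\rho_\eps*\pi_\eps)\le C_\lambda(K)$, which gives the second inequality. \qed

\begin{pro}\label{crit}
The following are equivalent.

(a) \Hm\ fails.

(b) There are $\beta\ge1$ and a thin compact set $K$, not essentially polar, such that $E^xe^{-\beta T_K}\le1/10$ for all $x\in K$.

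(c) There is a compact set $K$ with $C_1(K)>0$ and $\sup_\lambda C_\lambda(K)<\infty$.

(d) There is a measure $\nu$ of finite energy with $\En_\infty(\nu)>0$.

\noindent Any set $K$ as in (b) satisfies $P^m(T_K\le h)\le Ch$ for all $h>0$.
\end{pro}
\pf (a)$\Rightarrow$(b). Some thin nearly Borel set $D$ is not essentially polar. It is the union over $\beta\in\mathbf N$ of the sets $\{x\in D:E^xe^{-\beta T_D}\le1/10\}$. One of these is not essentially polar. By Hunt's approximation theorem \cite[Section I.10]{BG68}, it contains a compact set that is not essentially polar.

(b)$\Rightarrow$(c). The successive visits $T_1<T_2<\cdots$ to $K$ satisfy $E^m\sum_ie^{-\beta T_i}<\infty$. By stationarity, the $P^m$-mean number of visits in $(0,h]$ equals $Ch$ for a finite $C$. So $P^m(T_K\le h)\le Ch$ and $C_\lambda(K)\le C$.

(c)$\Rightarrow$(a). We have $P^m(T_K\le h)\le ehC_{1/h}(K)\le Ch$ for $h\le1$. Count the dyadic intervals of length $h$ that contain a visit to $K$, and let $h\to0$. It follows that, $P^m$-a.e., there are finitely many visits in each bounded time interval. By the strong Markov property, $X_{T_K}$ is a.e.\ not regular for $K$. So $K\setminus K^r$ is not essentially polar, where $K^r$ is the set of regular points. This set is semipolar \cite[II.3.3]{BG68}.

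(c)$\Rightarrow$(d) follows from Lemma \ref{cap}.

(d)$\Rightarrow$(c). Choose $\eps_k\downarrow0$ with $\sum_k\En_1(\nu-\nu_{\eps_k})^{1/2}<\infty$. Put $v_{\lambda,k}=\frac12(U^\lambda+\hat U^\lambda)\nu_{\eps_k}$, where $\hat U^\lambda$ is the resolvent of $-X$, and $v_\lambda=\liminf_kv_{\lambda,k}$. Let $\sigma\ge0$ have finite energy, and let $s$ be the sign of $v_{\lambda,k+1}-v_{\lambda,k}$. Then
\[
\int|v_{\lambda,k+1}-v_{\lambda,k}|\,d\sigma=\En_\lambda(\nu_{\eps_{k+1}}-\nu_{\eps_k},s\sigma)
\le\En_\lambda(\nu_{\eps_{k+1}}-\nu_{\eps_k})^{1/2}\En_\lambda(\sigma)^{1/2}.
\]
This is summable in $k$, so $\int v_\lambda\,d\sigma=\En_\lambda(\nu,\sigma)$.

As $\lambda\to\infty$, $v_\lambda$ decreases to a Borel function $v$ with $\int v\,d\nu=\En_\infty(\nu)>0$. Take $\delta>0$ and a compact set $K\subset\{v\ge\delta\}$ with $\nu(K)>0$. Since $\nu|_K$ has finite energy, $C_1(K)>0$. Every probability measure $\sigma$ on $K$ of finite energy satisfies $\delta^2\le\En_\lambda(\nu,\sigma)^2\le\En_1(\nu)\En_\lambda(\sigma)$. By Lemma \ref{cap}, $C_\lambda(K)\le\En_1(\nu)/\delta^2$. \qed

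\begin{lem}\label{taub}
If $\nu\ge0$ has finite energy, then $R^{-1}M_\nu(|\psi|\le R)\to\frac2\pi\En_\infty(\nu)$ as $R\to\infty$. Hence \Hm\ holds if and only if $M_\nu(|\psi|\le R)=o(R)$ for every such $\nu$.
\end{lem}
\pf We have
\[
\Big|\Rp\frac1{\lambda+\psi}-\frac\lambda{\lambda^2+|\psi|^2}\Big|\le\frac{\Rp\psi}{|\lambda+\psi|^2}\le\Rp\frac1{1+\psi}.
\]
By dominated convergence, $\int\lambda(\lambda^2+|\psi|^2)^{-1}dM_\nu\to\En_\infty(\nu)$. Karamata's theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT} says that, for a measure $F$ on $[0,\infty)$ and $c\ge0$, $\sqrt s\int(s+t)^{-1}F(dt)\to c$ implies $F([0,t])/\sqrt t\to2c/\pi$. Apply it to the image of $M_\nu$ under $|\psi|^2$. \qed

\section{(H) for the sum of two independent L\'evy processes}

Let $X_1$ and $X_2$ be independent L\'evy processes on $\R^n$ with exponents $\psi_1$ and $\psi_2$, and put $\psi=\psi_1+\psi_2$.

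\subsection{Main results}

\begin{thm}\label{sum}
Suppose that $X_1$ satisfies \Hm\ and that, for some $c>0$,
\begin{equation}\label{sec}
|\Ip\psi_2|\le c(1+\Rp\psi_1+\Rp\psi_2).
\end{equation}
Then $X_1+X_2$ satisfies \Hm. In particular, $X_1+X_2$ satisfies (H) if it has resolvent densities.
\end{thm}

Hu and Sun \cite[Theorem 4.1]{HS18} also assume that $X_1$ has resolvent densities and that every measure of finite energy for $X_1+X_2$ has finite energy for $X_1$. The second assumption limits the size of $X_2$ relative to $X_1$. In Theorem \ref{sum}, $X_2$ may be any symmetric process. Taking $X_1=0$ recovers the Kanda--Forst theorem.

A joint process $(X,Y)$ is the sum of $(X,0)$ and $(0,Y)$. For such sums we can identify all summands that preserve the hypothesis.

\begin{thm}\label{KF}
For a L\'evy process $Y$ on $\R^n$, the following are equivalent.

(i) $Y$ satisfies (KF).

(ii) $(X,Y)$ satisfies \Hm\ for every independent L\'evy process $X$, of any dimension, that satisfies \Hm.

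(iii) $(X,Y)$ satisfies \Hm\ for every independent driftless subordinator $X$ that has transition densities and satisfies (H).
\end{thm}

Sun \cite[Theorem 1.3]{Su26b} constructed particular independent processes that satisfy (H) while their joint process does not. By Theorem \ref{KF}, every process violating (KF) has such a partner, even if it satisfies Rao's condition. Theorem \ref{KF} is proved in Section \ref{pfKF}.

\subsection{Proof of Theorem \ref{sum}}

We run $X_1$ and $X_2$ on separate time axes and study the resulting random measure in the plane. Stationary fields of this kind are standard for additive L\'evy processes (see \cite{KX09}). We begin with a deterministic lemma. Put
\[
\pi_a(t,s)=s-at,\qquad\varphi(t,s)=e^{-|t|}(e^{-|s|}-e^{-2|s|}).
\]

\begin{lem}\label{geo}
Let $\kappa$ be a finite measure on $\R^2$ carried by $\R\times N$, where $m(N)=0$. Suppose that $\pi_a\kappa$ is absolutely continuous for a.e.\ $a>0$, and that $\pi_1\kappa$ has a density $g\in L^2$. Then
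\[
I_\lambda(\kappa):=\lambda\iint\varphi(\lambda(p-q))\,\kappa(dp)\kappa(dq)
\]
is at most $C\|g\|_2^2$, with $C$ absolute, and tends to $0$ as $\lambda\to\infty$.
\end{lem}
\pf Let $g^*$ be the Hardy--Littlewood maximal function of $g$. The disc $B(p,r)$ satisfies $\kappa(B(p,r))\le3rg^*(\pi_1p)$. Since $0\le\varphi(p)\le e^{-|p|}$, we get
\[
\lambda\int_{|q-p|\ge L/\lambda}\varphi(\lambda(p-q))\,\kappa(dq)\le3(1+L)e^{-L}g^*(\pi_1p)\qquad(L\ge0).
\]
Moreover $\int g^*(\pi_1p)\,\kappa(dp)=\int gg^*\le C\|g\|_2^2$. Taking $L=0$ gives the bound on $I_\lambda$. Since $\varphi(t,s)\le|s|$, dominated convergence reduces the limit statement to the following: for $\kappa$-a.e.\ $p=(p_1,p_2)$ and every $\delta>0$,
\begin{equation}\label{flat}
\kappa\{q\in B(p,r):|q_2-p_2|>\delta r\}=o(r)\qquad(r\to0).
\end{equation}

The upper density $d(p)=\limsup_{r\to0}\kappa(B(p,r))/r$ is finite $\kappa$-a.e., and (\ref{flat}) is trivial where $d(p)=0$. On $S=\{1/j\le d\le j\}$, $\kappa$ is comparable to the length measure $\mathcal H^1$ \cite[Theorem 6.9]{M95}. In particular $\mathcal H^1(S)<\infty$.

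Besicovitch's projection theorem \cite[Theorem 18.1]{M95} states that a purely unrectifiable planar Borel set of finite length projects to a null set in almost every direction. Since almost all the measures $\pi_a\kappa$, $a>0$, are absolutely continuous, the purely unrectifiable part of $S$ is $\kappa$-null. Thus $\kappa$-almost all of $S$ is covered by countably many $C^1$ arcs $\Gamma$.

A $C^1$ function has derivative zero a.e.\ on the preimage of a null set. So $\Gamma$ has a horizontal tangent at $\mathcal H^1$-a.e.\ point of $\Gamma\cap(\R\times N)$. By the density theorem \cite[Corollary 2.14]{M95}, $\kappa(B(p,r)\setminus\Gamma)=o(\kappa(B(p,r)))=o(r)$ for $\kappa$-a.e.\ $p\in\Gamma$. These two facts give (\ref{flat}) $\kappa$-a.e.\ on $S$. \qed

\begin{pro}\label{key}
Suppose that $\psi_2$ is real. Let $\nu$ have finite energy for $\psi$ and be carried by a compact set $K$ that is essentially polar for $X_1$. Then $M_\nu(|\psi|\le R)=o(R)$.
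\end{pro}
\pf Energies in this proof refer to $\psi$. Start $X_1$ and $X_2$ at $0$, and let $\mathbb E$ denote expectation followed by integration of $x$ against $m$. On $[0,\infty)^2$ define
\[
Z(t,s)=x+X_1(t)+X_2(s),\qquad k_\eps(t,s)=e^{-t-s}\nu_\eps(Z(t,s)),\qquad\kappa_\eps=k_\eps\,dt\,ds.
\]
Since $\psi_2$ is real and even, Plancherel's theorem gives
\begin{equation}\label{cov}
\mathbb E[\nu_\eps(Z(t,s))\nu_\eps(Z(t',s'))]=\Rp\int e^{-|t-t'|\psi_1-|s-s'|\psi_2}\,dM_{\nu_\eps}.
\end{equation}
The same formula holds with $\nu_\eps-\nu_{\eps'}$ in place of $\nu_\eps$.

\emph{Step 1: the limit measure.} The reciprocal of $\Rp(1+\psi)^{-1}$ is $A+(\Ip\psi_1)^2/A$. It exceeds the reciprocal of $\Rp(1+\psi_1)^{-1}$, which is at least $1$, by at most $\psi_2$. Hence
\[
\Rp\frac1{1+\psi_1}\cdot\frac1{1+\psi_2}\le\Rp\frac1{1+\psi}.
\]
With (\ref{cov}), this shows that for all $\alpha,\beta\ge0$,
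\[
\mathbb E\Big(\int e^{-\alpha t-\beta s}\,d(\kappa_\eps-\kappa_{\eps'})\Big)^2\le\En_1(\nu_\eps-\nu_{\eps'})\longrightarrow0 .
\]
Along a sequence $\eps\to0$, the Laplace transforms of $\kappa_\eps$ therefore converge a.e.\ at all integer points. So $\kappa_\eps$ converges weakly on $[0,\infty]^2$, a.e., to a finite measure $\kappa$, and the total masses converge in $L^2$. Since $\mathbb Ek_\eps=\nu(K)e^{-t-s}$, Fatou's lemma shows that $\kappa$ lives on $[0,\infty)^2$. By (\ref{cov}) and the $L^2$ convergence of the masses,
\begin{equation}\label{pair}
\mathbb E\iint e^{-\alpha|t-t'|-\beta|s-s'|}\,d\kappa\,d\kappa=\int\Rp\frac1{1+\alpha+\psi_1}\cdot\frac1{1+\beta+\psi_2}\,dM_\nu .
\end{equation}

\emph{Step 2: projections.} For $a>0$, the density of $\pi_a\kappa_\eps$ is $g_{a,\eps}(y)=\int k_\eps(t,y+at)\,dt$. By (\ref{cov}),
\[
\mathbb E\|g_{a,\eps}\|_2^2=\frac12\int\Rp\frac1{1+a+\psi_1+a\psi_2}\,dM_{\nu_\eps}\le C_a\En_1(\nu).
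\]
The inequality holds because $1+a+\psi_1+a\psi_2$ and $1+\psi$ have the same imaginary part and comparable real parts. By Fatou's lemma, $\pi_a\kappa$ has a.e.\ a density $g_a$, and $\mathbb E\|g_a\|_2^2<\infty$. By Fubini's theorem, almost every $\kappa$ satisfies the projection hypotheses of Lemma \ref{geo}.

\emph{Step 3: support.} If $(t,s)\in\operatorname{supp}\kappa$, then one of the four limits $Z(t\pm,s\pm)$ lies in $K$. Fix $s>0$. Almost everywhere, $X_2$ is continuous at $s$. The process $Z(\cdot,s)$ is distributed as $X_1$ under $P^m$. As $K$ is essentially polar for $X_1$, and hence null, a.e.\ neither this process nor its left limits meet $K$. By Fubini's theorem, almost every $\kappa$ is carried by a set $\R\times N$ with $m(N)=0$.

Lemma \ref{geo} and dominated convergence now give $\mathbb EI_\lambda(\kappa)\to0$. On the other hand, by (\ref{pair}),
\[
\mathbb EI_\lambda(\kappa)=\int\Rp\frac1{1+\lambda+\psi_1}\cdot\frac{\lambda^2}{(1+\lambda+\psi_2)(1+2\lambda+\psi_2)}\,dM_\nu\ge\frac{M_\nu(|\psi|\le\lambda)}{108\lambda},
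\]
because $|\psi_1|\le|\psi|$ and $0\le\psi_2\le|\psi|$. \qed

\noindent{\bf Proof of Theorem \ref{sum}.} By (\ref{sec}), $1+\psi$ and $1+\psi_1+\Rp\psi_2$ have the same real part and comparable moduli. By Lemma \ref{taub}, \Hm\ holds for $\psi$ if and only if it holds for $\psi_1+\Rp\psi_2$. So we may assume that $\psi_2$ is real.

Suppose that \Hm\ fails for $\psi$. Take $K$ as in Proposition \ref{crit}(c) and a probability measure $\nu$ on $K$ of finite energy for $\psi$. By Lemmas \ref{cap} and \ref{taub},
\begin{equation}\label{her}
\lim_{R\to\infty}R^{-1}M_{\nu'}(|\psi|\le R)>0\quad\mbox{whenever }0\le\nu'\le\nu,\ \nu'\ne0.
\end{equation}
By Proposition \ref{key}, $\nu$ charges no compact set that is essentially polar for $X_1$.

Let $\mathcal C$ be the set of measures on $K$ whose mass and $1$-energy for $\psi_1$ are at most $1$. It is convex and weakly compact. We claim that $\nu$ is not singular to all members of $\mathcal C$. The argument is Rainwater's \cite{Ra69}. If it were, the minimax theorem would give continuous functions $0\le f_k\le1$ with
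\[
\int(1-f_k)\,d\nu+\sup_{\sigma\in\mathcal C}\int f_k\,d\sigma\le2^{-k}.
\]
The set $\{f_k\to1\}$ would carry $\nu$ and be null for every $\sigma\in\mathcal C$. By Lemma \ref{cap}, its compact subsets would be essentially polar for $X_1$, a contradiction.

Hence $\nu'=\nu\wedge\sigma\ne0$ for some $\sigma\in\mathcal C$, and $\nu'$ has finite energy for $\psi_1$. Since $X_1$ satisfies \Hm,
\[
M_{\nu'}(|\psi|\le R)\le M_{\nu'}(|\psi_1|\le R)=o(R).
\]
This contradicts (\ref{her}). \qed

\section{(H) and the range of the exponent}

\subsection{Main results}

\begin{thm}\label{test}
Let $X$ be a L\'evy process on $\R^n$.

(i) If $\sum_k\theta_k=\infty$, then $X$ satisfies \Hm.

(ii) If $\sum_k\sqrt{\theta_k}<\infty$, then $X$ fails \Hm, and hence fails (H).
\end{thm}

Part (i) refines Rao's theorem and follows quickly from Lemma \ref{taub}. It covers (R) and $(C^{B/A})$, since each of these bounds $A/B$ on $\Sigma_k$ from below by the terms of a divergent series, and $A/B\le4^{-k}+\Rp\psi/|\psi|$ there. Part (ii) is a converse. It requires only one suitable value of $\psi$ at each scale.

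It is natural to hope that $(\Theta_1)$ characterizes (H). The next theorem shows that it does not.

\begin{thm}\label{lac}
Let $0<\gamma_j\le1/2$ for $j\ge1$, and put $D_1=1$, $D_{j+1}=\gamma_jD_j$. There are numbers $x_j\downarrow0$ such that the driftless subordinator with L\'evy measure $\sum_j(D_j-D_{j+1})x_j^{-1}\delta_{x_j}$ has the following properties.

(i) It has resolvent densities.

(ii) For each $p>0$, $\sum_j\gamma_j^p<\infty$ implies $\sum_k\theta_k^p<\infty$.

(iii) It satisfies (H) if and only if $\sum_j\sqrt{\gamma_j}=\infty$.
\end{thm}

\begin{rem}{\rm
With $\gamma_j=(j+1)^{-2}$, (H) holds although $\sum\theta_k^p<\infty$ for every $p>1/2$. In Remark \ref{one} below, (H) fails although $\sum\theta_k^p=\infty$ for every $p<1$. So both powers in Theorem \ref{test} are optimal.}
\end{rem}

\subsection{Proof of Theorem \ref{test}}

\noindent{\bf Proof of (i).} Suppose that \Hm\ fails. By Proposition \ref{crit} and Lemma \ref{taub}, there are a probability measure $\nu$ of finite energy and $c>0$ such that
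\begin{equation}\label{shell}
M_\nu(\Sigma_k)\ge c4^k\quad\mbox{for all large }k.
\end{equation}
On $\Sigma_k$ we have $\Rp(1+\psi)^{-1}\ge c'4^{-k}\theta_k$. Hence $\sum\theta_k<\infty$. \qed

For (ii) we use characters as clocks. If $\psi(z)$ is close to $-ib$, then $e^{i\langle z,X_t-X_0\rangle}$ stays close to $e^{ibt}$ for many periods. The idea of reading time from the position of the process appears in Fitzsimmons \cite{Fi14} and, with characters, in Sun \cite[Section 1.1]{Su26b}. There the time is recovered exactly. Here each clock is reliable only near its own scale, and we link successive clocks by random phases.

\medskip
\noindent{\bf Proof of (ii).} Fix a large $k_0$. For $j\ge0$ and $k=k_0+6j$, choose $z_j\in\Sigma_k$ with $\Rp\psi(z_j)/|\psi(z_j)|\le\theta_k+4^{-k}$. Changing the sign of $z_j$ if necessary, write $\psi(z_j)=a_j-ib_j$ with $4^k/2\le b_j<4^{k+1}$. Put
\[
p_j=2\pi/b_j,\qquad\chi_j(x)=\langle z_j,x\rangle/b_j .
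\]
Then $2^{-15}\le p_{j+1}/p_j\le2^{-9}$, and $\sum_j\sqrt{a_jp_j}\to0$ as $k_0\to\infty$. Let $\|\cdot\|_j$ denote the distance to $p_j\mathbf Z$. Doob's inequality for the martingale $\exp\{i\langle z_j,X_t\rangle+t\psi(z_j)\}$ gives
\begin{equation}\label{doob}
E^0\sup_{t\le3p_j}\|\chi_j(X_t)-t\|_j\le Cp_j\sqrt{a_jp_j}.
\end{equation}

\emph{The set.} Let $\omega_0=0$. For $j\ge1$, let $\omega_j$ be uniform on $[0,p_j)$, independent of each other and of $X$. For $x\in\R^n$, let $\tau_j(x)$ be the unique solution of $\chi_j(x)+\tau\equiv\omega_j\pmod{p_j}$ in the interval
\[
[-p_0/2,\,p_0/2)\ \ \mbox{if }j=0,\qquad[\tau_{j-1}(x)+p_j,\ \tau_{j-1}(x)+2p_j)\ \ \mbox{if }j\ge1 .
\]
The limit $\tau=\lim_j\tau_j$ is a Borel function, and
\begin{equation}\label{tail}
p_{j+1}\le\tau-\tau_j\le\tfrac52p_{j+1}.
\end{equation}
Put $D=\{x:\tau(x)=0\}$. We show that, with probability at least $1/2$, $X$ visits $D$ exactly once during $[0,p_0/2]$.

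\emph{A good event.} Start $X$ at a point $x$ with $\tau_0(x)\in[p_0/8,p_0/4]$. Such points form a set of positive measure. Put $S_{-1}=0$ and $S_0=\tau_0(x)$. For $j\ge1$ put $S_j=S_{j-1}+p_j+U_j$, where $U_j\in[0,p_j)$ is determined by
\[
\chi_j(X_{S_{j-1}})+U_j\equiv\omega_j\pmod{p_j}.
\]
Given $\omega$, the $S_j$ are stopping times. The intervals $I_0=[0,p_0/2]$ and $I_j=[S_{j-1},S_{j-1}+3p_j]$, $j\ge1$, are nested. They shrink to a point $T\in(0,p_0/2)$. Put
\[
e_j=\sup_{t\in I_j}\|\chi_j(X_t-X_{S_{j-1}})-(t-S_{j-1})\|_j ,
\]
and let $G$ be the event that
\[
e_{j-1}+e_j<U_j<p_j-e_{j-1}-e_j\qquad\mbox{for all }j\ge1 .
\]
The variable $U_j$ is uniform and independent of $(X,\omega_1,\dots,\omega_{j-1})$, which determines $e_{j-1}$ and $e_j$. By (\ref{doob}) and the strong Markov property,
\[
P(G^c)\le\sum_{j\ge1}2E(e_{j-1}+e_j)/p_j\le C\sum_{j\ge0}\sqrt{a_jp_j}\le1/2
\]
if $k_0$ is large.

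\emph{The visit.} On $G$ we have $e_j<p_{j+1}/2$ for all $j\ge0$. We claim that, on $G$,
\begin{equation}\label{ind}
|t+\tau_j(X_t)-S_j|\le e_j\qquad(t\in I_j,\ j\ge0).
\end{equation}
Indeed, for $t\in I_j$ the congruence defining $\tau_j(X_t)$ has a solution $S_j-t+\eta$ with $|\eta|\le e_j$. If $j=0$, this solution lies in $[-p_0/2,p_0/2)$. If $j\ge1$, then by induction it exceeds $\tau_{j-1}(X_t)$ by $p_j+U_j$, up to an error of at most $e_{j-1}+e_j$. On $G$ this excess lies in $(p_j,2p_j)$. In both cases the solution is $\tau_j(X_t)$, which proves (\ref{ind}).

By (\ref{tail}) and (\ref{ind}), the map $t\mapsto t+\tau(X_t)$ sends $I_j$ into $I_{j+1}$ for every $j$. So it fixes $T$ and no other point of $I_0$. That is, $T$ is the only visit to $D$ during $I_0$.

By Fubini's theorem we can fix $\omega$ so that $G$ has positive $P^m$-measure. On $G$ we have $T=T_D$, and the strong Markov property shows that $X_T\in D\setminus D^r$ a.e. Thus the semipolar set $D\setminus D^r$ is not essentially polar. \qed

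\subsection{Proof of Theorem \ref{KF}}\label{pfKF}

We first record two tools for estimating $\theta_k$. The L\'evy--Khintchine formula and the Cauchy--Schwarz inequality give the standard bound
\begin{equation}\label{bil}
|\psi(z+w)-\psi(z)-\psi(w)|\le2\sqrt{\Rp\psi(z)\Rp\psi(w)}.
\end{equation}
Hence $\sqrt{\Rp\psi}$ is subadditive and, by induction,
\begin{equation}\label{mult}
|\psi(lz)-l\psi(z)|\le l^2\Rp\psi(z)\qquad(l\in\mathbf N).
\end{equation}
Call a real number $y$ \emph{$k$-admissible} if $\frac32\cdot4^k\le|y|\le3\cdot4^k$. Every $y_0\in(0,3\cdot4^k]$ has a $k$-admissible integer multiple. Moreover,
\begin{equation}\label{adm}
y\mbox{ is $k$-admissible and }|\psi(z)-iy|\le\eta|y|\quad\Longrightarrow\quad\theta_k\le4\eta .
\end{equation}
This is trivial for $\eta\ge1/4$, and otherwise $z\in\Sigma_k$.

\medskip
\noindent{\bf Proof of Theorem \ref{KF}.} (i)$\Rightarrow$(ii). The sections of a thin compact set for $(X,0)$ are thin for $X$. By Proposition \ref{crit}(b) and Fubini's theorem, $(X,0)$ satisfies \Hm. Now apply Theorem \ref{sum} to $(X,0)$ and $(0,Y)$.

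(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Suppose that $Y$ violates (KF). We let $X$ supply clocks at the scales where $Y$ may have none; compare the splitting of scales in \cite[Section 3]{Su26b}. Choose $w_j$ such that $y_j=|\Ip\psi_Y(w_j)|$ satisfies
\[
y_1\ge1,\qquad y_{j+1}\ge16^jy_j,\qquad\Rp\psi_Y(w_j)\le64^{-j}y_j .
\]
Put $r_j=4^jy_j$ and $x_j=2^{-j}/r_j$. Let $X$ be the driftless subordinator with L\'evy density $\sum_jr_jx_j^{-1}e^{-x/x_j}$. This density has infinite integral, so $X$ has transition densities \cite[Theorem 27.7]{Sa99}. Its exponent is $\psi_X(z)=-\sum_jr_jix_jz/(1-ix_jz)$. With $y=2^{1-j}z=2r_jx_jz$, we have for $j\ge2$
\begin{equation}\label{px}
|\psi_X(z)+iy|\le2r_{j-1}+y^2/r_j,\qquad|\psi_X(z)|\le2r_{j-1}+|y| .
\end{equation}

Suppose that $r_j/4<|\psi_X(z)|\le4r_j$. The second bound gives $x_j|z|\ge1/10$, and so $\Rp\psi_X(z)\ge r_j/101$. Thus, for $X$, $\theta_k\ge1/404$ for infinitely many $k$. By Theorem \ref{test}(i), $X$ satisfies (H).

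Now let $\theta_k$ refer to $(X,Y)$. The range of its exponent contains the ranges of $\psi_X$ and $\psi_Y$. If $16^{j-1}y_{j-1}\le3\cdot4^k<y_j$, then (\ref{px}) and (\ref{adm}) give
\[
\theta_k\le C(r_{j-1}4^{-k}+4^k/r_j).
\]
If $y_j\le3\cdot4^k<16^jy_j$, choose $l$ so that $ly_j$ is $k$-admissible. Then (\ref{mult}) and (\ref{adm}), applied at $lw_j$, give
\[
\theta_k\le8l\,64^{-j}\le C\,64^{-j}4^k/y_j .
\]
In each of the two ranges, the sum of $\sqrt{\theta_k}$ is $O(2^{-j})$. By Theorem \ref{test}(ii), $(X,Y)$ fails \Hm. \qed

\subsection{Proof of Theorem \ref{lac}}

Lacunary atoms are also the basis of Sun's counterexamples \cite{Su26a,Su26b}. The main work here is in the opposite direction: to prove (H) when $\sum\sqrt{\gamma_j}=\infty$.

Put $d_j=D_j-D_{j+1}$, $r_j=d_j/x_j$ and $R_j=\sum_{i<j}r_i$. Let $N_j$ be independent Poisson processes of rates $r_j$, and put $X^j=\sum_{i\ge j}x_iN_i$. Then $X=X_0+X^1$. We write $\ee_\lambda$ for an independent exponential time of rate $\lambda$, and $d_{TV}$ for the total variation distance between laws.

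\medskip
\emph{Step 1: choice of the $x_j$, and proof of (i).} Start with $x_0=1/2$ and $\lambda_0=1$. Given $x_1,\dots,x_{j-1}$, choose a power of two $\ell_j$ so small that
\[
\lambda_j:=D_j/\ell_j\ge\max\{2\lambda_{j-1},\ (j+1)R_j,\ 2/x_{j-1}\}.
\]
In particular $\ell_j/x_{j-1}\to0$. Then choose a power of two $x_j\le\ell_j\lambda_j^{-3}$ so small that $D_{j+1}/x_j\ge2D_j/x_{j-1}$ and that $Y_t=x_jN_j(t)+D_{j+1}t$ satisfies
\begin{equation}\label{tv0}
d_{TV}\big(Y(\ee_{\lambda_j}),\,D_j\ee_{\lambda_j}\big)\le\lambda_j^{-4}.
\end{equation}
To see that this is possible, let $\sigma_y$ be the time at which $Y$ passes $y>0$. The density of $Y(\ee_\lambda)$ at $y$ is $\lambda D_{j+1}^{-1}E[e^{-\lambda\sigma_y};Y\mbox{ hits }y]$. As $x_j\to0$, we have $\sigma_y\to y/D_j$ in probability, and $P(Y\mbox{ hits }y)\to D_{j+1}/D_j$ by the alternating renewal theorem. Scheff\'e's lemma gives (\ref{tv0}).

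Let $k\ge j$ and $1\le\lambda\le\lambda_j$. We compare
\[
\sum_{j\le i\le k}x_iN_i(t)+D_{k+1}t\quad\mbox{and}\quad\sum_{j\le i<k}x_iN_i(t)+D_kt
\]
at $t=\ee_\lambda$. Realize $\ee_\lambda$ and the jump times of $N_j,\dots,N_{k-1}$ by independently marking the points of a Poisson process of rate $\lambda_k$. These points cut $[0,\ee_\lambda]$ into $\lambda_k/\lambda$ pieces on average. Applying (\ref{tv0}) to each piece shows that the two laws are at distance at most $\lambda_k^{-3}$. Summing over $k$ gives
\begin{equation}\label{tv}
d_{TV}\big(X^j(\ee_\lambda),\,D_j\ee_\lambda\big)\le2\lambda_j^{-3}\qquad(1\le\lambda\le\lambda_j).
\end{equation}
The approximating subordinators have positive drift, and hence resolvent densities. So the law of $X^1(\ee_1)$ is a total variation limit of absolutely continuous laws. This proves (i).

\medskip
\emph{Step 2: proof of (ii).} Put $y_j=2\pi D_j/x_{j-1}$. At $z=2\pi l/x_{j-1}$, $l\in\mathbf N$, the atoms $x_i$ with $i<j$ contribute nothing to $\psi$. Hence $y=D_jz=ly_j$ satisfies
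\[
|\psi(z)+iy|\le\tfrac12z^2x_jD_j=\pi\gamma_jy^2/y_{j+1}.
\]
By (\ref{adm}), $\theta_k\le C\gamma_j4^k/y_{j+1}$ whenever $y_j\le3\cdot4^k<y_{j+1}$. This proves (ii). By Theorem \ref{test}(ii), (H) fails if $\sum\sqrt{\gamma_j}<\infty$.

\medskip
From now on we assume that (H) fails, and we prove that $\sum\sqrt{\gamma_j}<\infty$. We shall find an excessive function $u$ such that $u(X_t)$ must cross the level $1/2$ by a jump of $N_j$ with measure at least $c\sqrt{\gamma_j}$. The upcrossing inequality then bounds the sum of these measures. Constants below do not depend on $j$, and $j$ is large.

\medskip
\emph{Step 3: the function $u$.} Take $K$ and $\beta$ from Proposition \ref{crit}(b), and put $T=T_K$ and $u(x)=E^xe^{-\beta T}$. Then $u$ is $\beta$-excessive and integrable, $0\le u\le1$, and $u(X_t)$ is a.s.\ c\`adl\`ag. With $P_h$ the semigroup,
\begin{equation}\label{u1}
E^m(u(X_h)-u(X_0))^2\le2\int u\,(u-e^{-\beta h}P_hu)\,dx\le2\beta h\|u\|_1 .
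\end{equation}

The thin set $K$ is Lebesgue null, so by the compensation formula $X$ a.e.\ never jumps into $K$. Hence, a.e.\ on $\{T<\infty\}$, the entrance times $T^\eps$ of $K^\eps$ are less than $T$ and increase to $T$. Since $e^{-\beta T^\eps}u(X_{T^\eps})=E^x[e^{-\beta T}\mid\mathcal F_{T^\eps}]\to e^{-\beta T}$, we get $u(X_t)\to1$ as $t\uparrow T$. On the other hand, $u(X_T)\le0.1$.

So there is $\delta>0$ such that, on a set of positive $P^m$-measure, $\delta<T<1$, $u(X)>0.9$ on $[T-\delta,T)$, and $u(X)<0.2$ on $[T,T+\delta]$. Cutting time into intervals of length $h$ and using stationarity, we obtain
\begin{equation}\label{u2}
P^m(u(X_0)>0.9,\ T\le h,\ u(X_h)<0.2)\ge ch\qquad(0<h<\delta).
\end{equation}

\emph{Step 4: many short intervals on which $u$ drops.} Write $\lambda=\lambda_j$ and $\ell=\ell_j$, and call the jumps of $N_1,\dots,N_{j-1}$ \emph{large}. Restricting (\ref{u1}) to paths without large jumps gives
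\[
\int E(u(x+X^j_h)-u(x))^2dx\le Che^{R_jh}.
\]
Integrate against $\lambda e^{-\lambda h}dh$ and use (\ref{tv}). It follows that
\begin{equation}\label{u3}
\int E(u(x+\ell\ee_1)-u(x))^2dx\le C/\lambda .
\end{equation}

Next fix an integer $L$, and let $h\le L/\lambda$. By the Mecke formula, the $P^m$-measure of paths that have both a large jump and a visit to $K$ during $(0,h]$ is at most $2R_jh\,P^m(T\le h)\le CR_jh^2$. Since $R_j/\lambda\to0$, (\ref{u2}) remains true for $X_0+X^j$, with $c/2$ in place of $c$ and without the condition $T\le h$. Also $P(X^j_{L/\lambda}>2L\ell)\le x_j/\ell\le\lambda^{-3}$ by Chebyshev's inequality. Average over $h$ with the exponential law of rate $\lambda/L$, and use (\ref{tv}). For large $j$ this gives
\begin{equation}\label{u4}
\int P\big(u(x)>0.9,\ u(x+L\ell\ee_1)<0.2,\ \ee_1\le2\big)\,dx\ge c_1L/\lambda,
\end{equation}
where $c_1>0$ does not depend on $L$.

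Divide $\R$ into cells $[i\ell,(i+1)\ell)$. Call a cell \emph{high} if $u>3/4$ on at least $9/10$ of it, and \emph{low} if $u<1/4$ on at least $9/10$ of it. Call a point $x$ \emph{bad} if $u(x)>0.9$ and its cell is not high, or if $u(x)<0.2$ and its cell is not low. For a bad point $x$, the mean of $(u(x)-u(\cdot))^2$ over its cell is at least $1/4000$. By (\ref{u3}), the bad points have measure at most $C_1/\lambda$, with $C_1$ independent of $L$.

Fix $L$ with $c_1L\ge2C_1+1$, and discard bad points in (\ref{u4}). We find at least $1/(\lambda\ell)=1/D_j$ high cells that have a low cell within distance $2L\ell$ on their right. Hence there is a family $\mathcal J_j$ of at least $c/D_j$ disjoint intervals, each of length at most $(2L+2)\ell<x_{j-1}$, each beginning with a high cell and ending with a low cell.

\medskip
\emph{Step 5: crossing by a jump.} Fix $J\in\mathcal J_j$. Half a cell has length a multiple of $x_j$. Therefore, for a set of $v\in[0,x_j)$ of measure at least $0.6x_j$, the coset $v+x_j\mathbf Z$ meets both $\{u>3/4\}$ in the right half of the first cell and $\{u<1/4\}$ in the left half of the last cell. In each such coset, take the first point $w$ at or after the midpoint of the first cell for which
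\[
u(w)>1/2\ge u(w+x_j).
\]
These points form a Borel set $W$ that meets each coset at most once, with $x_j/2\le m(W)\le x_j$. For $w\in W$, both $w$ and $w+x_j$ lie between the midpoints of the two end cells.

Let $\mathcal N_0$ be the number of jump times $t\in[1,2]$ of $N_j$ with $X_{t-}\in W$. Let $\mathcal N=\mathcal N_{j,J}$ count those for which, in addition, $X$ visits $J\cap\{u>3/4\}$ during $[t-1,t)$ and visits $J\cap\{u<1/4\}$ during $(t,t+1]$. We claim that
\begin{equation}\label{cross}
P^m(\mathcal N>0)\ge cd_j\sqrt{\gamma_j}.
\end{equation}

With probability tending to one, $\ee_\lambda\le1$ and no large jump occurs before $\ee_\lambda$. So by (\ref{tv}), the process started at $w+x_j$ visits $\{u<1/4\}$ in the right half of the last cell before time $1$ with probability at least $c$. The same holds for the reversed process started at $w$, with $\{u>3/4\}$ and the left half of the first cell. By the Mecke formula,
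\[
E^m\mathcal N\ge cr_jm(W)\ge cd_j/2,\qquad E^m\mathcal N_0\le d_j .
\]

A large jump carries $X$ from $J$ beyond $J$ for good. Let $V_l$ be the position of $y+X^j$ just before the $l$-th jump of $N_j$. By the strong Markov property,
\[
E^m\mathcal N_0^2\le d_j\Big(1+2\sup_{y\in J}\sum_lP(V_l\in W)\Big).
\]
By the Cauchy--Schwarz inequality, (\ref{cross}) will follow from
\begin{equation}\label{green}
\sum_lP(V_l\in W)\le C\gamma_j^{-1/2}\qquad(y\in J).
\end{equation}

Only $l\le1/x_j$ contribute. Apply (\ref{tv}) at level $j+1$, with rate $r_j$, between successive jumps of $N_j$. This lets us replace $X^{j+1}_t$ by $D_{j+1}t$, changing the sum by at most $2x_j^{-2}\lambda_{j+1}^{-3}\le1$. In units of $x_j$ we then have
\[
V_l=y+l-1+\vartheta\Gamma_l,\qquad\vartheta=D_{j+1}/d_j\in[\gamma_j,2\gamma_j],
\]
where $\Gamma_l$ are the arrival times of a standard Poisson process $N$. In these units $W$ meets each coset of $\mathbf Z$ at most once, and $m(W)\le1$. Put $l_0=\lceil1/\vartheta\rceil$.

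By the compensation formula and Chebyshev's inequality, the terms $l<l_0$ contribute at most
\[
\int_0^{2l_0}P(y+N_t+\vartheta t\in W)\,dt+l_0P(\Gamma_{l_0}>2l_0)\le\int_0^{2l_0}\max_iP(N_t=i)\,dt+1\le C\sqrt{l_0}.
\]
For the other terms, note that the density $f$ of $V_{l_0}$ is unimodal, with $\max f\le C/(\vartheta\sqrt{l_0})\le C\vartheta^{-1/2}$. The sum of $f$ over any $1$-separated set is at most $1+2\max f$. The later increments of $(V_l)$ are at least $1$ and are independent of $V_{l_0}$. So the densities of $V_l$, $l\ge l_0$, sum to at most $1+2\max f$ at every point. This proves (\ref{green}), and hence (\ref{cross}).

\medskip
\emph{Step 6: counting crossings.} Let $\mathcal Z$ be the number of pairs $(j,J)$, with $j\ge j_0$ large and $J\in\mathcal J_j$, such that $\mathcal N_{j,J}>0$. By Steps 4 and 5,
\[
E^m\mathcal Z\ge c\sum_{j\ge j_0}\sqrt{\gamma_j}.
\]
For each such pair choose one of the times counted by $\mathcal N_{j,J}$. These times are distinct. Let $t<t'$ be two of them, belonging to $(j,J)$ and $(j',J')$.

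Suppose that $j\le j'$. The jump at $t$ cannot occur while $X$ remains in $J'$, since it is either longer than $J'$ or takes place in an interval disjoint from $J'$. So the visit to $J'\cap\{u>3/4\}$ preceding $t'$ occurs after $t$. As $u(X_t)\le1/2$, the process $u(X)$ upcrosses $[1/2,3/4]$ during $[t,t')$.

Suppose that $j>j'$. The jump at $t'$ is longer than $J$, so the visit to $J\cap\{u<1/4\}$ following $t$ occurs before $t'$. Also $\lim_{s\uparrow t'}u(X_s)=u(X_{t'-})>1/2$. Indeed, the predictable processes $\lim_{s\uparrow t}u(X_s)$ and $u(X_{t-})$ differ at only countably many times, so by the compensation formula they agree a.e.\ at all jump times. Hence $u(X)$ upcrosses $[1/4,1/2]$ during $(t,t')$.

Thus $\mathcal Z$ is at most the indicator of $\{\sup_{t\le3}u(X_t)>1/2\}$ plus the numbers of upcrossings of these two intervals during $[0,3]$. All three are $P^m$-integrable. To see this, apply the maximal and upcrossing inequalities to the nonnegative supermartingale $e^{-\beta t}u(X_t)$ on time intervals of length $h_0$, where $e^{-\beta h_0}\ge0.9$. The bounds are constant multiples of $u(X_0)$, and $u$ is integrable. Therefore $\sum\sqrt{\gamma_j}<\infty$, which completes the proof of (iii). \qed

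\section{(H) under a lower bound on the real part}

The conditions in this section place no restriction on $\Ip\psi$. Hence they remain true after adding any independent L\'evy process.

\subsection{Main results}

\begin{thm}\label{line}
Let $g:[1,\infty)\to(0,\infty)$ be nondecreasing. The following are equivalent.

(i) $\int_1^\infty g(r)r^{-2}dr=\infty$.

(ii) Every real L\'evy process with $\liminf_{|z|\to\infty}\Rp\psi(z)/g(|z|)>0$ satisfies \Hm.

(iii) Every real L\'evy process with
\[
\liminf_{\eps\downarrow0}\frac{\int_{-\eps}^\eps x^2\mu(dx)}{\eps^2g(1/\eps)}>0
\]
satisfies \Hm.
\end{thm}

If $g(r)/\log r\to\infty$, these processes have transition densities \cite{HW42}, and \Hm\ may be replaced by (H). Theorem 2.3 and Propositions 2.6 and 2.7 of \cite{HS18} correspond to $g(r)=r/\log r$ and $g(r)=r/(\log r\log\log r)$ for large $r$. In higher dimensions the threshold is no longer linear growth.

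\begin{thm}\label{dim}
Let $n\ge1$ and $\alpha>0$.

(i) If $\alpha>2n/(n+1)$, then every L\'evy process on $\R^n$ with $\liminf_{|z|\to\infty}|z|^{-\alpha}\Rp\psi(z)>0$ satisfies (H).

(ii) If $\alpha<2n/(n+1)$, then some L\'evy process on $\R^n$ with $\Rp\psi(z)\ge|z|^\alpha$ for all $z$ fails (H).
\end{thm}

\subsection{Proofs}

\noindent{\bf Proof of Theorem \ref{line}.} (i)$\Rightarrow$(ii). Suppose that \Hm\ fails, and take $\nu$ and $c$ as in (\ref{shell}). Since $M_\nu\le m$, the part of $\Sigma_k$ where $|z|\ge c4^{k-1}$ has $M_\nu$-measure at least $c4^k/2$. Hence $\En_1(\nu)\ge c'\sum_{k\ge k_0}4^{-k}g(c4^{k-1})=\infty$, a contradiction.

(ii)$\Rightarrow$(iii) follows from $\Rp\psi(z)\ge\frac14z^2\int_{|x|\le1/|z|}x^2\mu(dx)$.

(iii)$\Rightarrow$(i). Suppose that the integral converges. Put $\mu(dx)=g(1/|x|)|x|^{-1}dx$ on $0<|x|<1$. Then $\int|x|\,\mu(dx)<\infty$ and $\int_{-\eps}^\eps x^2\mu(dx)\ge\eps^2g(1/\eps)$. Let
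\[
\psi(z)=-iz+\int(1-\cos zx)\,\mu(dx).
\]
Then $|z|\le|\psi(z)|\le C|z|$ and $\int z^{-2}\Rp\psi(z)\,dz=\pi\int|x|\,\mu(dx)<\infty$. So $\delta_0$ has finite energy and $M_{\delta_0}(|\psi|\le R)\ge cR$. By Lemma \ref{taub}, \Hm\ fails. \qed

\begin{rem}\label{one}{\rm
In the last construction take $g(r)=r/(\log r\,(\log\log r)^2)$ for large $r$. The process has transition densities and fails (H), while $\theta_k\ge c/(k\log^2k)$ for large $k$.}
\end{rem}

\noindent{\bf Proof of Theorem \ref{dim}.} (i) The process has transition densities. By Theorem \ref{test}(i), it suffices to show that $\theta_k$ does not tend to $0$. Suppose that it does. Fix an integer $l\ge2$ and put
\[
\Omega(y)=\{z:\Rp\psi(z)\le y/l,\ |\Ip\psi(z)|\le y\}.
\]
For each large $y$, using the $k$ with $11ly\le4^k<44ly$, we find $w$ such that
\[
\Rp\psi(w)\le y/l,\qquad10ly<|\Ip\psi(w)|<176ly .
\]
For $z\in\Omega(y)$ and $q=0,\dots,l-1$, the bounds (\ref{bil}) and (\ref{mult}) give
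\[
\Rp\psi(lz+qw)\le4ly,\qquad|\Ip\psi(lz+qw)-q\Ip\psi(w)|\le5ly .
\]
So the $l$ sets $l\Omega(y)+qw$ are disjoint and lie in $\Omega(200l^2y)$. Hence
\[
m(\Omega(200l^2y))\ge l^{n+1}m(\Omega(y))\qquad\mbox{for all large }y.
\]
On the other hand, $0<m(\Omega(y))\le Cy^{n/\alpha}$ for $y\ge1$. Iterating gives $l^{n+1}\le(200l^2)^{n/\alpha}$. Letting $l\to\infty$, we get $n+1\le2n/\alpha$, a contradiction.

(ii) For $n=1$, take $\psi(z)=|z|^\alpha-iz$ and apply Theorem \ref{test}(ii). For $n\ge2$, choose $\beta$ with $\max(1,\alpha)<\beta<2n/(n+1)$. Put $x_j=2^{-j^2}$, and let $v_j$ be the coordinate vector whose index is congruent to $j$ modulo $n$. Define
\[
\psi(z)=|z|^\alpha+\sum_{j\ge1}x_j^{-\beta}\big(1-e^{ix_j\langle z,v_j\rangle}+ix_j\langle z,v_j\rangle\big).
\]
At $z=2\pi lx_j^{-1}v_j$, $l\in\mathbf N$, only the terms with index congruent to $j$ contribute. Those with index at most $j$ sum to $ily_j$, where
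\[
y_j=2\pi x_j^{-1}\sum_{q\le j,\ q\equiv j}x_q^{1-\beta}\asymp x_j^{-\beta}.
\]
Those with larger index have total modulus at most $Cl^2y_j2^{-2jn(2-\beta)}$. If $ly_j\le y_{j+1}$, then $l\le C2^{2j\beta}$, and so
\[
\frac{|\psi(z)-ily_j|}{ly_j}\le C2^{-2j(2n-(n+1)\beta)}+Cl^\alpha x_j^{\beta-\alpha}\le C2^{-cj}
\]
for some $c>0$. By (\ref{adm}), $\theta_k\le C2^{-cj}$ for the $O(j)$ values of $k$ with $y_j\le3\cdot4^k<y_{j+1}$. Theorem \ref{test}(ii) applies. \qed

\subsection{An example}

Hu and Sun \cite[Question 6]{HS21} asked whether every real L\'evy process with $\int(1\wedge|x|)\,\mu(dx)=\infty$ satisfies (H). Theorem \ref{line} shows that a monotone lower bound of this strength is enough. Without such a bound the answer is negative.

\begin{exa}{\rm
Fix $0<\alpha<1$. Put $x_j=2^{-3^j}$ and $D_j=x_{j-1}^{(1-\alpha)/2}$, so that $D_{j+1}=D_j^3$. Let
\[
\psi(z)=|z|^\alpha+\sum_{j\ge1}\frac{D_j-D_{j+1}}{x_j}(1-e^{izx_j})+\sum_{j\ge1}\frac{1-\cos zx_j}{x_j}.
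\]
The first term gives smooth transition densities, and the last gives $\int(1\wedge|x|)\,\mu(dx)=\infty$.

Put $y_j=2\pi D_j/x_{j-1}$, and let $z=2\pi l/x_{j-1}$ with $ly_j\le y_{j+1}$. Then $zx_j\le2\pi D_j^2$ and $z^{\alpha-1}\le D_j^2$. The terms of index less than $j$ vanish at $z$, so
\[
|\psi(z)+ily_j|\le z^\alpha+Cz^2x_j\le CD_j\cdot ly_j .
\]
By (\ref{adm}), $\theta_k\le CD_j$ for the $O(3^j)$ values of $k$ with $y_j\le3\cdot4^k<y_{j+1}$. Since $\sum_j3^j\sqrt{D_j}<\infty$, Theorem \ref{test}(ii) shows that (H) fails.}
\end{exa}

\end{document}
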